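\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathcal E_p}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\gx}{\tilde\nabla}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\GL}{\operatorname{GL}}

\title[Affine weighted Sobolev inequalities]{An elementary proof of the sharp affine weighted $L^p$ Sobolev type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp affine weighted $L^p$ Sobolev inequality of Haddad, Jim\'enez and Montenegro, including the classification of its extremals for $p>1$. The tools are calculus in one variable and H\"older's inequality. The main step is a direct proof of the $L_p$ Busemann-Petty centroid inequality: a spherical average of the Knothe map sends the ball into the centroid body without decreasing volume. The affine Gagliardo-Nirenberg and entropy inequalities follow from the same estimate.
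\end{abstract}

\maketitle

\section{Introduction and statements}

Let $n\ge2$ and $a\ge0$. We write the points of $\R^n_+=(0,\infty)\times\R^{n-1}$ as $y=(t,x)$, and put $\omega(y)=t^a$, $d\mu=\omega\,dy$ and $\|f\|_r=(\int_{\R^n_+}|f|^rd\mu)^{1/r}$. The best constant in the weighted Sobolev inequality
\begin{equation}\label{euclid}
\|f\|_{p_a^*}\le S\,\|\nabla f\|_p,\qquad 1\le p<n+a,\qquad p_a^*=\frac{(n+a)p}{n+a-p},
\end{equation}
was found by Bakry, Gentil and Ledoux \cite{BGL} for $p=2$ and by Cabr\'e, Ros-Oton and Serra \cite{CR,CRS} in general. Nguyen \cite{Ng} treated arbitrary norms of the gradient and determined the extremals, using the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}.

On $\R^n$, Zhang \cite{Z} and Lutwak, Yang and Zhang \cite{LYZ2} showed that the norm of the gradient can be replaced by a smaller, affine invariant energy. Haddad, Jim\'enez and Montenegro \cite{HJM2} obtained the corresponding improvement of \eqref{euclid}. Following their earlier work \cite{HJM1}, they attach a norm to each function and then invoke two substantial theorems. One is Nguyen's. It rests on Brenier's theorem, on McCann's theorem on the Monge-Amp\`ere equation and, for the extremals, on a delicate approximation argument. The other is the $L_p$ Busemann-Petty centroid inequality of Lutwak, Yang and Zhang. Its proofs \cite{LYZ1,CG} use Steiner symmetrization or shadow systems, a passage to the limit, and a characterization of ellipsoids by midpoints of chords. For $p=2$ a linear change of variables can replace the second theorem \cite{ST,DHY}, but we know of no such shortcut for other $p$.

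Our purpose is to give a proof that needs neither theorem, nor any of the tools just listed. It uses one elementary construction twice, namely the triangular map of Knothe \cite{K}, which Gromov \cite{Gr} applied to the isoperimetric inequality. Two steps appear to be new.

First, we lift the Knothe map from the ball onto a convex body to a sphere and average it there. The average takes values in the centroid body and is still triangular. Its diagonal derivatives are averages of the original ones against a common probability measure. The centroid inequality and its equality case then follow from H\"older's inequality (Lemma \ref{centroid}). Second, for an extremal function the Knothe map cannot depend on the order of the coordinates. Each of its components is therefore a function of one variable, and the classification follows by separation of variables.

The rest is adapted from earlier work. The choice of norm in Lemma \ref{body} is that of \cite{HJM1,HJM2}. The chain of inequalities in Lemma \ref{main}, and the idea of reading positivity of extremals from equality in H\"older's inequality, come from \cite{CNV,Ng}. With the Knothe map that chain holds directly for nonsmooth functions. Formula \eqref{average} is a spherical analogue of Price's differentiation formula for Gaussian vectors \cite{P}.

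To state the results, put
\[
m=n-1,\qquad b=1+a,\qquad N=m+b=n+a,\qquad \tfrac1p+\tfrac1q=1,
\]
and $\rho_k=\pi^{k/2}/\Gamma(1+\frac k2)$. Let $\gx f$ be the gradient in $x$, and $\partial_\xi f=\langle\gx f,\xi\rangle$. The affine energy is
\[
\E(f)=c_{m,p}\Big(\int_{\Sph^{m-1}}\|\partial_\xi f\|_p^{-m}d\xi\Big)^{-\frac1m},\qquad
c_{m,p}=(m\rho_m)^{\frac1m}\Big(\frac{m\rho_m\rho_{p-1}}{2\rho_{m+p-2}}\Big)^{\frac1p},
\]
and we abbreviate
\[
\A(f)=\E(f)^{\frac{n-1}{n+a}}\,\|\partial_tf\|_p^{\frac{1+a}{n+a}} .
\]
Let $\D_r$ be the set of $f\in W^{1,1}_{\rm loc}(\R^n_+)$ with $0<\|f\|_r<\infty$ and $\|\nabla f\|_p<\infty$. We disregard functions that vanish identically on $\R^n_+$. An \emph{affine image} of $f$ is a function $c\,f(\lambda t,B(x-x_0))$ with $c\ne0$, $\lambda>0$, $B\in\GL_m$ and $x_0\in\R^m$. We write $\mathbf 1_{\rm cyl}$ for the indicator of $\{t<1,\ |x|<1\}$. For it and its affine images, $L^1$ norms of derivatives mean weighted total variations in $\R^n_+$. Finally,
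\[
C(t,x)=t^q+|x|^q,\qquad
\beta=b^{-\frac b{Np}}m^{-\frac m{Np}},\qquad
W=\frac{\rho_m}b\,\Gamma\Big(1+\frac bq\Big)\Gamma\Big(1+\frac mq\Big).
\]

The main theorem of \cite{HJM2} is the following.

\begin{theorem}\label{Sob}
Let $1\le p<N$. Every $f\in C_c^\infty(\R^n)$ satisfies
\begin{equation}\label{sob}
\|f\|_{p_a^*}\le\mathcal S_{n,p,a}\,\A(f),\qquad
\mathcal S_{n,p,a}=\beta\Big(\frac{p-1}{N-p}\Big)^{\frac1q}\Big(\frac{\Gamma(N)}{W\,\Gamma(N/p)}\Big)^{\frac1N},
\end{equation}
and the constant is sharp. For $p>1$ the inequality holds on all of $\D_{p_a^*}$, with equality if and only if $f$ is an affine image of $(1+C)^{-\frac{N-p}p}$. For $p=1$ the constant is $\beta(b/\rho_m)^{1/N}$, and the affine images of $\mathbf 1_{\rm cyl}$ give equality.
\end{theorem}

\begin{corollary}\label{Cor}
For the same functions one has the sharp inequality
\[
\|f\|_{p_a^*}\le\beta^{-1}N^{-\frac1p}\mathcal S_{n,p,a}\big(\E(f)^p+\|\partial_tf\|_p^p\big)^{\frac1p}.
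\]
The statements on equality hold with the added condition $\lambda=|\det B|^{1/m}$.
\end{corollary}

The two companion theorems of \cite{HJM2} need only a few more lines.

\begin{theorem}\label{GN}
Let $1\le p<N$ and $0<\alpha\le\frac N{N-p}$ with $\alpha\ne1$. Put $r=\alpha p$ and $s=\alpha(p-1)+1$. Every $f\in C_c^\infty(\R^n)$ satisfies
\begin{align*}
\|f\|_r&\le\big(\mathcal G\,\A(f)\big)^\theta\|f\|_s^{1-\theta},
&\theta&=\frac{N(\alpha-1)}{\alpha(Np-s(N-p))},&&\text{if }\alpha>1,\\
\|f\|_s&\le\big(\mathcal G\,\A(f)\big)^\theta\|f\|_r^{1-\theta},
&\theta&=\frac{N(1-\alpha)}{s(N-\alpha(N-p))},&&\text{if }\alpha<1,
\end{align*}
with the sharp constant $\mathcal G=\mathcal G_{n,p,a,\alpha}$ of Appendix A. Equality holds for the affine images of $(1+(\alpha-1)C)_+^{1/(1-\alpha)}$ if $p>1$, and of $\mathbf 1_{\rm cyl}$ if $p=1$.
\end{theorem}

\begin{theorem}\label{Log}
Let $p\ge1$. Every $f\in C_c^\infty(\R^n)$ with $\|f\|_p=1$ satisfies
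\[
\Ent(|f|^p):=\int|f|^p\log|f|^p\,d\mu\le\frac Np\log\big(\mathcal L\,\A(f)^p\big),
\]
with the sharp constant $\mathcal L=\mathcal L_{n,p,a}$ of Appendix A. Equality holds for the normalized affine images of $e^{-C}$ if $p>1$, and of $\mathbf 1_{\rm cyl}$ if $p=1$.
\end{theorem}

These statements correct some misprints in the arXiv version of \cite{HJM2}. The exponent $\frac{p+1}p$ in its Sobolev extremals should be $q$. Its unit ball for $p=1$ must be that of the norm $\max(|t|,|x|)$: when $n=2$ and $a=0$, the euclidean half disc gives $\sqrt{\pi/2}<\sqrt2$ in \eqref{sob}. Its $\theta$ for $\alpha<1$ has $n$ in place of $N$ in the denominator. Its values of $\mathcal G$ and $\mathcal L^{1/p}$ lack a factor $p^{1/p}q^{1/q}$. The constant $\mathcal S_{n,p,a}$ is the one printed there.

Section 2 fixes notation and constructs the Knothe map. Section 3 contains the geometric part of the argument, and Section 4 the proofs of the theorems. The appendices record the constants and the effect of affine maps.

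\section{Background in Convex Analysis}

Let $\B$ be the open unit ball of $\R^m$, so that $\vol(\B)=\rho_m$. All convex bodies below lie in $\R^m$ and are symmetric about the origin. Such a body $K$ is the unit ball of a norm $\|\cdot\|_K$, whose dual norm is the support function $h_K(\eta)=\max_{z\in K}\langle\eta,z\rangle$. With $\nu$ the uniform probability measure on $\Sph^{m-1}$, polar coordinates give
\begin{equation}\label{polar}
\vol(K)=\rho_m\int\|\xi\|_K^{-m}d\nu,\qquad
\int_K\|z\|_K^p\,dz=\frac m{m+p}\vol(K).
\end{equation}
The $L_p$ centroid body $\Gamma_pL$ of a convex body $L$ is given by
\[
h_{\Gamma_pL}(\eta)^p=\frac1{\kappa\vol(L)}\int_L|\langle\eta,\xi\rangle|^pd\xi,\qquad
\kappa=\frac1{\rho_m}\int_\B|z_1|^pdz .
\]
The operation $\Gamma_p$ fixes the ball and commutes with $\GL_m$, so it fixes ellipsoids. Since $\frac{m+p}m\kappa=\int|\xi_1|^pd\nu=\frac{2\rho_{m+p-2}}{m\rho_m\rho_{p-1}}$, the definition of the energy reads
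\begin{equation}\label{energy}
\E(f)^p=\frac m{(m+p)\kappa}\Big(\int\|\partial_\xi f\|_p^{-m}d\nu\Big)^{-\frac pm}.
\end{equation}
If $f$ is radial in $x$, then $\|\partial_\xi f\|_p^p$ equals its own $\nu$-average, and so $\E(f)=\|\gx f\|_p$.

A map $T$ is \emph{triangular} if each $T_i$ depends only on the first $i$ coordinates. We recall Knothe's construction in order to record its regularity.

\begin{lemma}\label{knothe}
Let $F,G$ be probability densities on $\R^d$, with $G$ positive and continuous on an open convex set $\Omega$ and zero elsewhere. There is a triangular Borel map $T$ pushing $F\,dy$ forward to $G\,dy$ such that:
\begin{enumerate}
\item[(a)] almost every line parallel to $e_i$ contains an open interval $I$, possibly empty, outside which $F=0$ a.e., and on which $T_i$ is nondecreasing and locally absolutely continuous;
\item[(b)] $F=G(T)\prod_i\partial_iT_i$ a.e.\ on $\{F>0\}$.
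\end{enumerate}
The set $T_i(I)$ lies in the projection of $\Omega$ on the $i$-th axis. For $i=1$ it is the whole projection, and $I$ does not depend on the line.
\end{lemma}

\begin{proof}
Let $d=1$. Here we only need $G$ to be locally bounded away from zero on $\Omega$ and zero elsewhere. Let $\hat F,\hat G$ be the distribution functions. Then $\hat G^{-1}:(0,1)\to\Omega$ is locally Lipschitz. So $T=\hat G^{-1}\circ\hat F$ is nondecreasing and locally absolutely continuous from $I=\{0<\hat F<1\}$ onto $\Omega$, and it pushes $F$ to $G$. By substitution, $G(T)T'$ and $F$ have the same integral over each compact subinterval of $I$, which gives (b).

In general, factor $F=\prod_iF_i(y_i\,|\,y_1,\dots,y_{i-1})$ into conditional densities, and likewise $G$. Each marginal of $G$ is locally bounded away from zero on the corresponding projection of $\Omega$, which is open and convex, and is zero elsewhere. We may thus define $T_i(y_1,\dots,y_{i-1},\cdot)$ successively as the one-dimensional map from $F_i(\cdot\,|\,y_1,\dots,y_{i-1})$ to $G_i(\cdot\,|\,T_1,\dots,T_{i-1})$. By induction and Fubini's theorem, $(T_1,\dots,T_i)$ pushes the marginal of $F$ in the first $i$ variables to that of $G$. Multiplying the identities $F_i=G_i(T)\partial_iT_i$ gives (b).
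\end{proof}

\section{Fundamental lemmas}

In this section $p>1$. The first lemma is the $L_p$ Busemann-Petty centroid inequality of \cite{LYZ1}, for symmetric convex bodies.

\begin{lemma}\label{centroid}
If $\vol(L)=\rho_m$, then $\vol(\Gamma_pL)\ge\rho_m$, with equality only if $L$ is an ellipsoid.
\end{lemma}

\begin{proof}
Let $U$ be the Knothe map from the uniform measure on $\B$ to the uniform measure on $L$. Then $\prod_i\partial_iU_i=1$ a.e. Each $\partial_iU_i$ is nonnegative and integrable, because $U_i$ is bounded and nondecreasing in the $i$-th variable.

Let $\sigma$ be the uniform probability measure on $\Sph^{m+1}\subset\R^m\times\R^2$, whose points we write as $u=(u',u_{m+1},u_{m+2})$. By Archimedes' theorem $u'$ is uniformly distributed on $\B$. We regard functions on $\B$ as functions of $u$ through $u'$. Put $\psi(\tau)=|\tau|^{p-1}\operatorname{sgn}\tau$ and
\[
P\varphi(v)=\frac1\kappa\int\psi(\langle u,v\rangle)\,\varphi(u)\,d\sigma(u),\qquad v\in\Sph^{m+1}.
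\]
The operator $P$ maps integrable functions to continuous ones and commutes with orthogonal maps. It fixes linear functions, since the vector $\int\psi(\langle u,v\rangle)u\,d\sigma$ is parallel to $v$ and $\int|\langle u,v\rangle|^pd\sigma=\kappa$. For $z\in\B$ define
\[
\Phi(z)=PU(\hat z),\qquad\hat z=(z,w,0),\qquad w=\sqrt{1-|z|^2}.
\]

\emph{Step 1: $\Phi$ is triangular and takes values in $\Gamma_pL$.}
The function $U_i$ is invariant under the orthogonal maps fixing $e_1,\dots,e_i$, hence so is $PU_i$. Thus $\Phi_i$ depends only on $z_1,\dots,z_i$. By H\"older's inequality, for every $\eta\in\R^m$,
\[
\langle\eta,\Phi(z)\rangle\le\kappa^{-\frac1p}\Big(\int|\langle\eta,U\rangle|^pd\sigma\Big)^{\frac1p}=h_{\Gamma_pL}(\eta).
\]

\emph{Step 2: the diagonal derivatives.}
Let $R_\theta$ be the rotation by $\theta$ in the plane of $e_i$ and $e_{m+1}$, oriented so that $(R_\theta u)_i=u_i\cos\theta+u_{m+1}\sin\theta$. If $u_{m+2}\ne0$, then $(R_\theta u)'$ moves in a compact part of a chord of $\B$ parallel to $e_i$. By Lemma \ref{knothe}(a), for almost every $u$,
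\[
U_i(R_\theta u)-U_i(u)=\int_0^\theta(u_{m+1}\partial_iU_i)(R_\tau u)\,d\tau .
\]
Apply $P$, which commutes with $R_\tau$, evaluate at $\hat z$, and differentiate at $\theta=0$. We obtain $w\,\partial_i\Phi_i(z)=P(u_{m+1}\partial_iU_i)(\hat z)$. In particular $\partial_i\Phi_i$ is continuous. Since $\partial_iU_i$ is even in $u_{m+1}$, this identity can be written as
\begin{equation}\label{average}
\partial_i\Phi_i(z)=\int\partial_iU_i\;k_z\,d\sigma,
\end{equation}
where
\[
k_z(u)=\frac{u_{m+1}}{2\kappa w}\Big[\psi\big(\langle u',z\rangle+wu_{m+1}\big)-\psi\big(\langle u',z\rangle-wu_{m+1}\big)\Big].
\]
The kernel $k_z$ does not depend on $i$. It is positive a.e., because $\psi$ is strictly increasing. Moreover $\int k_z\,d\sigma=P(u_{m+1})(\hat z)/w=1$.

\emph{Step 3: volume.}
By \eqref{average} and H\"older's inequality,
\begin{equation}\label{jac}
\prod_{i=1}^m\partial_i\Phi_i(z)\ge\Big(\int\prod_{i=1}^m(\partial_iU_i)^{\frac1m}\,k_z\,d\sigma\Big)^m=1 .
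\end{equation}
Substitute $\Phi_m$ for $z_m$, then $\Phi_{m-1}$ for $z_{m-1}$, and so on. Each is an increasing $C^1$ change of one variable, so with Step 1 we get
\[
\vol(\Gamma_pL)\ge\int_\B\mathbf 1_{\Gamma_pL}(\Phi)\prod_i\partial_i\Phi_i\,dz\ge\rho_m .
\]

If equality holds, then \eqref{jac} is an equality for some $z$, so the functions $\partial_iU_i$ are proportional. Their product is $1$, so they are constant. Thus $U_1$ is affine, and comparing ranges gives $U_1(z)=h_L(e_1)z_1$. Hence
\[
\int_L\langle e_1,\xi\rangle^2d\xi=h_L(e_1)^2\int_\B z_1^2\,dz .
\]
The orthonormal basis was arbitrary. So $h_L^2$ is a quadratic form, and $L$ is an ellipsoid.
\end{proof}

\begin{lemma}\label{body}
Let $r>0$ and $f\in\D_r$. There is a convex body $K$ with $\vol(K)=\rho_m$ such that $\|h_K(\gx f)\|_p\le\E(f)$, with equality only if $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
As $0<\|f\|_r<\infty$, the function $f$ is not constant along any direction $\xi\in\R^m\setminus\{0\}$. So $\xi\mapsto\|\partial_\xi f\|_p$ is a norm. Choose $\tau>0$ such that $L=\{\xi:\|\partial_\xi f\|_p\le\tau\}$ has volume $\rho_m$. By \eqref{energy}, \eqref{polar} and Fubini's theorem,
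\[
\E(f)^p=\frac{m\,\tau^p}{(m+p)\kappa}=\frac1{\kappa\rho_m}\int_L\|\partial_\xi f\|_p^p\,d\xi=\int h_{\Gamma_pL}(\gx f)^p\,d\mu .
\]
Let $K$ be the dilate of $\Gamma_pL$ of volume $\rho_m$. By Lemma \ref{centroid} the dilation factor is at most $1$, and if it is $1$ then $K=L$ is an ellipsoid.
\end{proof}

\section{Proof of the main theorems}

All three theorems come from one comparison with a model function. Let $p>1$. Assume either that $\alpha=1$, or that $p<N$ and $0<\alpha\le\frac N{N-p}$. Theorem \ref{Sob} is the case $\alpha=\frac N{N-p}$. Put
\[
r=\alpha p,\qquad s=1+\frac rq=r+1-\alpha,\qquad
g=Z^{-\frac1r}\big(1+(\alpha-1)C\big)_+^{\frac1{1-\alpha}},
\]
read as $g=Z^{-1/p}e^{-C}$ if $\alpha=1$, with $Z$ chosen so that $\|g\|_r=1$. The functions $g^s$ and $Cg^r$ are $\mu$-integrable. This is clear for $\alpha\le1$. For $\alpha>1$ both decay like $|y|^{-qs/(\alpha-1)}$, and $\frac{qs}{\alpha-1}\ge q(N-1)>N$. Set
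\[
M_0=\int t^qg^rd\mu,\qquad M_1=\int|x|^qg^rd\mu .
\]
We have $\nabla g=-c_*g^\alpha\,(t^{q-1},|x|^{q-2}x)$ with $c_*=qZ^{(\alpha-1)/r}$. Taking norms, and integrating $t\,\partial_t(g^s)$ and $\langle x,\gx(g^s)\rangle$ by parts, we find
\begin{equation}\label{model}
\begin{aligned}
\|\partial_tg\|_p&=c_*M_0^{1/p},&\qquad b\int g^sd\mu&=sc_*M_0,\\
\E(g)&=c_*M_1^{1/p},& m\int g^sd\mu&=sc_*M_1 .
\end{aligned}
\end{equation}

Now let $f\in\D_r$ with $f\ge0$ and $\|f\|_r=1$, and take $K$ from Lemma \ref{body}. Let $g_K$ be $g$ with $|x|$ replaced by $\|x\|_K$. Since $\vol(K)=\rho_m$, this replacement does not change the integral of any function of $(t,|x|)$. Write $(t,x)=(y_0,\dots,y_m)$, and let $T=(T_0,\tilde T)$ be the Knothe map from $f^r\mu$ to $g_K^r\mu$, built with the coordinates taken \emph{in any order}. Put $J=f^r/g_K^r(T)$. Integrals involving $T$ are over $\{f>0\}$.

\begin{lemma}\label{main}
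With this notation,
\[
\int f^sJ^{\frac1N}d\mu\le\frac{\A(f)}{\A(g)}\int g^sd\mu .
\]
\end{lemma}

\begin{proof}
Put $D_0=\frac1b(\partial_0T_0+aT_0/t)$ and $D_1=\frac1m\sum_{i=1}^m\partial_iT_i$. By Lemma \ref{knothe}(b) and the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
J=\Big(\frac{T_0}t\Big)^a\partial_0T_0\prod_{i=1}^m\partial_iT_i\le D_0^bD_1^m .
\end{equation}
H\"older's inequality then gives
\begin{equation}\label{split}
\int f^sJ^{\frac1N}d\mu\le\Big(\int f^sD_0\,d\mu\Big)^{\frac bN}\Big(\int f^sD_1\,d\mu\Big)^{\frac mN}.
\end{equation}

We claim that, for $0\le i\le m$,
\begin{equation}\label{parts}
\int f^s\,\partial_i(\omega T_i)\,dy\le-s\int f^{\frac rq}\,T_i\,\partial_if\,d\mu .
\end{equation}
The right side converges absolutely, because $\int f^r|T|^qd\mu=\int|y|^qg_K^rd\mu<\infty$. Consider a line parallel to $e_i$ (a half-line if $i=0$), and let $I=(\ell_-,\ell_+)$ be its interval from Lemma \ref{knothe}(a). For almost every such line, $u=f^s$ is locally absolutely continuous and vanishes outside $I$, the function $V=\omega T_i$ is nondecreasing and locally absolutely continuous on $I$, and $u'V\in L^1(I)$. Also $\liminf u=0$ at $\ell_+$: by continuity if $\ell_+$ is finite, and by integrability of $f^r\omega$ otherwise. Therefore
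\[
u(\tau)V(\tau)\le V(\tau)_+\int_\tau^{\ell_+}|u'|\le\int_\tau^{\ell_+}|u'V|\longrightarrow0\qquad(\tau\to\ell_+).
\]
In the same way $\liminf uV\ge0$ at $\ell_-$ when $i\ge1$. When $i=0$ this holds because $V>0$. Integrating by parts on compact intervals exhausting $I$, we get $\int_IuV'\le-\int_Iu'V$. Fubini's theorem gives \eqref{parts}.

Note that $\partial_0(\omega T_0)=bD_0\omega$, that $\int f^rT_0^q\,d\mu=M_0$, and that $\int f^r\|\tilde T\|_K^q\,d\mu=M_1$. So \eqref{parts}, H\"older's inequality and Lemma \ref{body} yield
\begin{align}
b\int f^sD_0\,d\mu&\le-s\int f^{\frac rq}T_0\,\partial_tf\,d\mu\le sM_0^{\frac1q}\|\partial_tf\|_p,\label{holdt}\\
m\int f^sD_1\,d\mu&\le-s\int f^{\frac rq}\langle\tilde T,\gx f\rangle\,d\mu\le sM_1^{\frac1q}\|h_K(\gx f)\|_p\le sM_1^{\frac1q}\E(f).\label{holdx}
\end{align}
By \eqref{model}, $sM_0^{1/q}=b\int g^sd\mu/\|\partial_tg\|_p$ and $sM_1^{1/q}=m\int g^sd\mu/\E(g)$. Inserting these bounds in \eqref{split} proves the lemma.
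\end{proof}

\begin{center}\bf Proof of Theorem \ref{Sob} and Corollary \ref{Cor}\end{center}

\emph{The inequality for $p>1$.}
Take $\alpha=\frac N{N-p}$, so that $r=p_a^*$ and $s=r-r/N$. Passing to $|f|$ changes neither side of \eqref{sob}, so we may assume $f\ge0$ and $\|f\|_r=1$. Then
\[
\int f^sJ^{\frac1N}d\mu=\int f^r\,g_K^{s-r}(T)\,d\mu=\int g_K^s\,d\mu=\int g^sd\mu ,
\]
and Lemma \ref{main} says that $\A(f)\ge\A(g)$. This is \eqref{sob} with the constant $1/\A(g)$, which is evaluated in Appendix A. Equality holds for $g$ and, by Appendix B, for its affine images.

The constant is already sharp in $C_c^\infty(\R^n)$. Indeed, extend $g$ evenly in $t$, multiply by a cutoff $\chi(|y|/R)$ and mollify radially. Since $g=O(|y||\nabla g|)$ at infinity, this approximates $g$ in $L^r(\mu)$ and $\nabla g$ in $L^p(\mu)$. The approximants are radial in $x$, so their energies converge as well.

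\smallskip
\emph{The extremals.}
Suppose that $f\ge0$, $\|f\|_r=1$ and $\A(f)=\A(g)$. Then \eqref{amgm}, \eqref{split}, \eqref{holdt} and \eqref{holdx} are equalities, for every order of the coordinates. By Lemma \ref{body}, $K$ is an ellipsoid. Equality in H\"older's inequality gives, a.e.\ on $\{f>0\}$,
\begin{equation}\label{equal}
\begin{gathered}
-\partial_tf=c_0f^\alpha T_0^{q-1},\qquad h_K(\gx f)=c_1f^\alpha\|\tilde T\|_K^{q-1},\\
-\langle\tilde T,\gx f\rangle=\|\tilde T\|_K\,h_K(\gx f),
\end{gathered}
\end{equation}
where $c_0=\|\partial_tf\|_pM_0^{-1/p}$ and $c_1=\E(f)M_1^{-1/p}$ are positive and independent of the order. As $K$ is strictly convex, these relations determine $T$. So all orders give the same map a.e.\ on $\{f>0\}$.

Putting $y_i$ first, we conclude that $T_i=\tau_i(y_i)$ there, for each $i$. Here $\tau_i$ is a nondecreasing, locally absolutely continuous map from an open interval $I_i$ onto $\R$ if $i\ge1$, and onto $(0,\infty)$ if $i=0$. Moreover $f=0$ a.e.\ outside the box $Q=I_0\times\dots\times I_m\subset\R^n_+$.

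Recall that $\nabla f=0$ a.e.\ on $\{f=0\}$. So \eqref{equal} shows that $|\nabla f|\le cf^\alpha$ a.e.\ on each compact subset of $Q$, with $c$ depending on the subset. On almost every coordinate line of $Q$ the function $f$ is locally absolutely continuous. Since $\alpha>1$, Gronwall's lemma shows that it is either zero throughout or positive throughout that line. By Fubini's theorem, $f>0$ a.e.\ in $Q$.

Equality in \eqref{amgm} gives $\tau_0'=D_0$ and $\tau_i'=D_1$ for $i\ge1$. Equality in \eqref{split} gives $D_1=cD_0$ for a constant $c>0$. Thus $\tau_i'(x_i)=c\,\tau_0'(t)$ a.e.\ in $Q$, and both sides are constant. In view of the ranges of the $\tau_i$,
\[
Q=(t_0,\infty)\times\R^m,\qquad T=\big(\lambda(t-t_0),\,c\lambda(x-x_0)\big),
\]
with $\lambda>0$ and $t_0\ge0$. Since $\partial_tf\le0$ on $\R^n_+$ and $f$ vanishes for $0<t<t_0$, we must have $t_0=0$. Then $J$ is constant by \eqref{amgm}, and $f=J^{1/r}g_K(T)$ is an affine image of $(1+C)^{-(N-p)/p}$.

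For a general extremal we apply this to $|f|$. As $f$ is continuous on almost every coordinate line and $|f|$ is locally bounded away from zero, $f$ has constant sign.

\smallskip
\emph{The case $p=1$.}
For $f\in C_c^\infty(\R^n)$, the quantity $\|\partial_\xi f\|_p$ is positive and continuous in $(p,\xi)\in[1,\infty)\times\Sph^{m-1}$. So we may let $p\to1$ in \eqref{sob}. For $f=\mathbf 1_{\rm cyl}$ we have
\[
\|f\|_{\frac N{N-1}}=(\rho_m/b)^{1-\frac1N},\qquad\|\partial_tf\|_1=\rho_m,\qquad\mathcal E_1(f)=m\rho_m/b,
\]
which gives equality. These values are the limits of those of $\chi_j(|t|)\chi_j(|x|)$, where $\chi_j$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and equal to $0$ beyond $1+1/j$. Hence the constant is sharp.

\smallskip
\emph{The corollary.}
By the arithmetic-geometric mean inequality,
\[
\beta^p\A(f)^p=\Big(\frac{\E(f)^p}m\Big)^{\frac mN}\Big(\frac{\|\partial_tf\|_p^p}b\Big)^{\frac bN}\le\frac{\E(f)^p+\|\partial_tf\|_p^p}N ,
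\]
with equality exactly when $\E(f)^p/m=\|\partial_tf\|_p^p/b$. This condition holds for $g$ by \eqref{model}, and for $\mathbf 1_{\rm cyl}$ when $p=1$. By Appendix B it passes to an affine image exactly when $\lambda=|\det B|^{1/m}$. \qed

\begin{center}\bf Proof of Theorem \ref{GN}\end{center}

Let $p>1$. Replace $f$ by $|f|/\|f\|_r$, and put
\[
\delta=1-\frac sr=\frac{\alpha-1}{\alpha p}\le\frac1N,\qquad X=\frac{\int f^sd\mu}{\int g^sd\mu}.
\]
As before, $\int f^sJ^\delta d\mu=\int f^rg_K^{s-r}(T)\,d\mu=\int g^sd\mu$. Compare the means of $J$ of orders $\delta$ and $1/N$ for the probability measure proportional to $f^s\mu$. With Lemma \ref{main} this gives $X^{-1/(N\delta)}\le X^{-1}\A(f)/\A(g)$, that is,
\begin{equation}\label{gn}
\|f\|_s^\gamma\le\mathcal G\,\A(f),\qquad\gamma=s\Big(1-\frac1{N\delta}\Big),\qquad\mathcal G=\frac{\|g\|_s^\gamma}{\A(g)} .
\end{equation}
Here $\gamma=1-1/\theta$ if $\alpha>1$ and $\gamma=1/\theta$ if $\alpha<1$, so \eqref{gn} is the assertion.

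For $p=1$ we have $r=\alpha$ and $s=1$. The assertion, with $\mathcal G=\mathcal S_{n,1,a}$, follows from \eqref{sob} and H\"older's inequality for the exponents $\alpha$, $1$ and $\frac N{N-1}$. The latter is an equality for indicators. In both cases sharpness follows by the approximations used above. \qed

\begin{center}\bf Proof of Theorem \ref{Log}\end{center}

Let $p>1$ and $\alpha=1$, so that $r=s=p$, and replace $f$ by $|f|$. By Jensen's inequality and Lemma \ref{main},
\[
\Ent(f^p)-\Ent(g^p)=\int f^p\log J\,d\mu\le N\log\int f^pJ^{\frac1N}d\mu\le N\log\frac{\A(f)}{\A(g)} .
\]
This is the assertion with $\mathcal L=e^{\frac pN\Ent(g^p)}\A(g)^{-p}$.

For $p=1$, Jensen's inequality gives $\Ent(|f|)\le N\log\|f\|_{N/(N-1)}$, with equality for normalized indicators. We conclude by \eqref{sob}, with $\mathcal L=\mathcal S_{n,1,a}$. Sharpness follows from the same approximations, along which the entropy converges by dominated convergence. \qed

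\section{Appendix A}

We evaluate the constants. For $p=1$ we have seen that $\mathcal G=\mathcal L=\mathcal S_{n,1,a}$, so let $p>1$. Put $\delta=\frac{\alpha-1}{\alpha p}$ and $\Lambda=qs-N(\alpha-1)$. Then $c_*=qZ^\delta$ and $g^s=Z^\delta(1+(\alpha-1)C)g^r$. Hence \eqref{model} gives $M_0/b=M_1/m=1/\Lambda$, and
\[
\int g^sd\mu=\frac{qs}\Lambda Z^\delta,\qquad\A(g)=\frac q\beta\,\Lambda^{-\frac1p}Z^\delta .
\]
Since $\int e^{-C}d\mu=W$, homogeneity gives
\[
\int\varphi(C)\,d\mu=\frac W{\Gamma(N/q)}\int_0^\infty\varphi(\tau)\,\tau^{\frac Nq-1}d\tau\qquad(\varphi\ge0).
\]
Thus $Z=Wp^{-N/q}$ if $\alpha=1$, and otherwise
\[
Z=W|\alpha-1|^{-\frac Nq}\times
\begin{cases}
\Gamma(\frac1\delta-\frac Nq)\big/\Gamma(\frac1\delta),&\alpha>1,\\[3pt]
\Gamma(1-\frac1\delta)\big/\Gamma(1-\frac1\delta+\frac Nq),&\alpha<1 .
\end{cases}
\]
For $\alpha=\frac N{N-p}$ we have $\delta=\frac1N$, $\Lambda=q$ and $\frac{\alpha-1}q=\frac{p-1}{N-p}$, so $1/\A(g)$ is the constant in \eqref{sob}. For $\alpha=1$ we have $\Lambda=pq$ and $\Ent(g^p)=-\frac Nq-\log Z$. The remaining constants are therefore
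\[
\mathcal G=\beta s\,\Lambda^{-\frac1q}\Big(\frac\Lambda{qs}\Big)^{\frac1{N\delta}}Z^{-\frac1N},\qquad
\mathcal L=p\,\beta^p\Big(\frac{p-1}e\Big)^{p-1}W^{-\frac pN}.
\]

\section{Appendix B}

Let $f_1(t,x)=f(\lambda t,B(x-x_0))$ and $\Delta=\lambda^b|\det B|$. A change of variables gives
\[
\|f_1\|_r=\Delta^{-\frac1r}\|f\|_r,\qquad
\|\partial_tf_1\|_p=\lambda\Delta^{-\frac1p}\|\partial_tf\|_p,\qquad
\|\partial_\xi f_1\|_p=\Delta^{-\frac1p}\|\partial_{B\xi}f\|_p .
\]
By \eqref{polar} and \eqref{energy}, $\E(f)$ is a fixed multiple of $\vol(\{\xi:\|\partial_\xi f\|_p\le1\})^{-1/m}$. Hence
\[
\E(f_1)=|\det B|^{\frac1m}\Delta^{-\frac1p}\E(f),\qquad\A(f_1)=\Delta^{\frac1N-\frac1p}\A(f).
\]
So both sides of \eqref{sob} are multiplied by the same factor. Replacing $f$ by $\Delta^{1/r}f_1$ multiplies both sides of \eqref{gn} by $\Delta^{1/N-\delta}$ and, when $r=p$, adds $\log\Delta$ to both sides in Theorem \ref{Log}. Thus affine images of extremals are extremals in all three theorems.

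\end{document}
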